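\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Non-trivial extensions of the Poincar\'e group\\ for arbitrary acceleration and rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Lie algebras formed by the infinitesimal transformations between accelerated and rotating Fermi-Walker frames. The known one is the direct sum of the Poincar\'e algebra and an Abelian algebra. We show that this outcome depends on how generators at different frames are identified, and that it cannot occur if the algebra contains the rigid rotations of the axes. In every space dimension $d\geq3$ we classify the extensions that contain these rotations and respect reflections. They correspond to the continuous commutative associative products on $C^\infty(\R)$, and all of them are perfect and centreless. Essentially one is local in time. It integrates to the group $\R^{d+1}\rtimes C^\infty(\R,SO_0(d,1))$, which acts simply transitively on the frames, and the commutator of two of its acceleration boosts is a time dependent rotation. No extension of this kind exists for non-rotating frames or in (anti-)de Sitter spacetime, and no extension at all contains the shift of proper time.
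\end{abstract}

\section{Introduction}

In Newtonian mechanics one passes from a rigid frame to any other by a map
$$ \vec x\,'=R(t)\,\vec x+\vec q(t)\,,\qquad t'=t+t_0\,. $$
These maps form an infinite dimensional group around the Galilei group \cite{Duval,MacGregor}. This group contains the constant rotations of the axes and the shifts of time, and its composition law does not depend on the frame it acts upon.

The wish for a relativistic counterpart goes back to Einstein \cite{Einstein}. General covariance does not supply one since, by Kretschmann's objection \cite{Kretschmann}, it puts no restriction on a theory. Bel \cite{Bel} proposed to consider instead the {\em generalised isometries} between Fermi-Walker (FW) coordinate systems. These keep the form of the interval and change only the functions of time that occur in it. Bel wrote them in implicit form and derived their generalised Killing equation.

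Llosa solved this equation and computed the commutators, first in one space dimension \cite{Llosa0}, then for non-rotating frames in three \cite{Llosa1}, and finally with arbitrary rotation \cite{Llosa2}. In three dimensions he found the direct sum of the Poincar\'e algebra and an Abelian algebra. In \cite{Llosa2} he remarked that one would expect acceleration boosts not to commute, and he suggested that another parametrisation would recombine the generators without changing the algebra.

Our starting point is that the generalised Killing equation does not determine a Lie algebra. It gives a space of solutions at each frame, but it does not say which solutions at two different frames make up a single generator, and the commutators depend on this choice. A similar phenomenon is known for hypersurface deformations \cite{BFW}. The choice made in \cite{Llosa1,Llosa2} leaves out the simplest change of frame, a rigid rotation of the axes. Indeed, its rotation generators do not affect the components $a^i(\tau)$ of the acceleration.

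We shall therefore determine {\em all} the extensions that do contain the rotations of the axes and respect reflections. We first construct one of them, together with its group of finite transformations (Proposition \ref{Pgroup}). We then prove the main result: such extensions are classified by commutative associative algebras, and none of them is trivial (Proposition \ref{Pclass}). Locality in time singles out the first example (Proposition \ref{Punique}). We also show that rotating frames and flat spacetime are both indispensable, and that the Newtonian time shift has no counterpart in any extension (Propositions \ref{Pnogo} and \ref{Ptime}). For $d=3$ the hypothesis on reflections is removed in Appendix C.

Some ingredients are classical. Time dependent Lorentz matrices are a usual tool for accelerated observers \cite{Gourgoulhon}. Classifying Lie algebras by their content under rotations is the method of Bacry and L\'evy-Leblond \cite{BLL}, and recovering a coordinate algebra from the Jacobi identity is that of Tits and of Berman and Moody \cite{Tits,BM}. Finite dimensional algebras of the resulting type occur as expansions of the Lorentz algebra \cite{Azcarraga}.

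\section{Fermi-Walker coordinates}

Let $\M$ be Minkowski spacetime with $d\geq3$ space dimensions, metric $\eta$ and orthonormal basis $e_0,e_1,\dots,e_d$, where $e_0$ is timelike and $c=1$. Let $L=SO_0(d,1)$ and $P=\M\rtimes L$, with Lie algebras $\fl$ and $\fp$. We split $\fl=\fk\oplus\fr$ into boosts and rotations, with bases $K_i$ and $J_{ij}$ given by
$$ K_ie_0=e_i\,,\qquad K_ie_j=\delta_{ij}e_0\,,\qquad J_{ij}=[K_i,K_j]\,. $$
We write $\cE=C^\infty(\R)$, with its usual Fr\'echet topology. A map between Fr\'echet spaces is smooth if all its iterated directional derivatives exist and are jointly continuous.

A {\em frame} is a pair of smooth curves, $z(\tau)\in\M$ and $\Lambda(\tau)\in L$ for $\tau\in\R$, such that $\dot z=\Lambda e_0$. Thus $z$ is the origin worldline, $\tau$ is its proper time and the vectors $\Lambda e_i$ are the axes. Its {\em kinematic matrix}
\begin{equation}\label{W}
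 W=\Lambda^{-1}\dot\Lambda=a^i(\tau)K_i+\omega(\tau)\,,\qquad \omega(\tau)\in\fr\,,
\end{equation}
collects the proper acceleration and the angular velocity. The axes are FW transported when $\omega=0$, and the frame is inertial when $W=0$.

The coordinates $(\tau,\xi)$, with $\xi=\xi^ie_i$, label the event
$$ \varphi(\tau,\xi)=z(\tau)+\Lambda(\tau)\,\xi\,. $$
We have $\D\varphi=\Lambda\theta$ with $\theta=\D\xi+(e_0+W\xi)\,\D\tau$, and so the interval is
\begin{equation}\label{metric}
 g_W=\varphi^*\eta=|\D\xi+\omega\xi\,\D\tau|^2-(1+a\cdot\xi)^2\,\D\tau^2\,.
\end{equation}
It depends on the frame only through $W$. The map $\varphi$ is a local isometry on the connected domain $U_W$ where $1+a\cdot\xi>0$.

\subsection{Classes of frames}

A {\em class} is given by two closed subspaces $\cA,\cR\subset\cE$, the allowed histories for a component of $a$ and of $\omega$. It consists of the frames whose kinematic matrix lies in
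$$ \cC=(\fk\otimes\cA)\oplus(\fr\otimes\cR)\,. $$
The {\em general} class, studied in \cite{Llosa2}, has $\cA=\cR=\cE$. The {\em non-rotating} class of \cite{Bel,Llosa1} has $\cA=\cE$ and $\cR=0$. In the {\em stationary} class both spaces consist of the constants.

By (\ref{W}), a frame is determined by $W$ and by the initial data $p=(z(0),\Lambda(0))\in P$. A class is therefore the manifold $P\times\cC$, and Poincar\'e transformations of $\M$ act on it by left multiplication on the first factor.

\section{Generalised isometries}

An infinitesimal generalised isometry at $W$ is a vector field $X$ on $U_W$ together with a variation $A\in\cC$ of $W$, subject to the generalised Killing equation \cite{Bel}
\begin{equation}\label{Killing}
 \mathcal{L}_Xg_W+\delta_Ag_W=0\,.
\end{equation}
Its solutions were found in \cite{Bel,Llosa1,Llosa2}, and we recall them in a convenient form. A variation of a frame is given by $\delta p=p\,\pi$ and $\delta W=A$, with $\pi=(v,x)\in\fp$ and $A\in\cC$. The quantities $f=\Lambda^{-1}\delta z$ and $\Omega=\Lambda^{-1}\delta\Lambda$ are then determined by
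\begin{equation}\label{Omega}
 \dot\Omega+[W,\Omega]=A\,,\quad \Omega(0)=x\,,\qquad \dot f+Wf=\Omega e_0\,,\quad f(0)=v\,.
\end{equation}

\begin{proposition}\label{PKilling}
For each $W\in\cC$, the formula $\theta(X)=-(f+\Omega\xi)$ gives a bijection between the pairs $(\pi,A)\in\fp\times\cC$ and the solutions $(X,A)$ of (\ref{Killing}).
\end{proposition}

Indeed, the formula says that $\D\varphi(X)=-\delta\varphi$, so varying $g_W=\varphi^*\eta$ yields (\ref{Killing}). Two solutions with the same $A$ differ by a Killing field of $g_W$. As $U_W$ is connected, these are exactly the pull-backs of the Killing fields of $\M$, which correspond bijectively to the pairs $(\pi,0)$. \hfill$\Box$

\subsection{Generators and extensions}

A {\em generator} is a choice of one solution for every $W$, that is, a smooth map $s=(\pi,A):\cC\to\fp\times\cC$. Equivalently, it is a Poincar\'e invariant vector field on $P\times\cC$. The commutator of vector fields is
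\begin{equation}\label{bracket}
 [s,s']=\big([\pi,\pi']+D\pi'\cdot A-D\pi\cdot A'\,,\ DA'\cdot A-DA\cdot A'\big)\,,
\end{equation}
where $D$ is the derivative with respect to $W$.

This is the same bracket as in \cite{Llosa1,Llosa2}, where generators are written as fields $X+A\cdot\delta/\delta W$ in the variables $(\tau,\xi,W)$. Such a field comes from the only lift of $s$ to the variables $(\tau,\xi,p,W)$ that annihilates $\varphi$, and a commutator of two such lifts is again such a lift.

We shall call {\em extension} a real Lie algebra $\fg$ of generators such that $s\mapsto s(0)$ is a bijection onto $\fp\times\cC$, and $s(W)$ is a smooth function of the pair $(s(0),W)$. Thus $\fg$ has exactly one generator for each infinitesimal change of an inertial frame. It inherits the topology of $\fp\times\cC$, and its bracket is continuous. By (\ref{bracket}), the generators with $A(0)=0$ form a copy of the Poincar\'e algebra, which we also denote by $\fp$.

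An extension is {\em complete} if $s\mapsto s(W)$ is bijective for every $W$, with an inverse that is smooth jointly in its argument and in $W$. For instance, the constant maps form the complete extension $\fp\oplus\cC$, with $\cC$ Abelian. This is the algebra of \cite{Llosa1,Llosa2}.

A rigid rotation of the axes, $\Lambda\to\Lambda R$, changes $W$ into $R^{-1}WR$. Its generators are
\begin{equation}\label{sJ}
 s_J(W)=\big((0,J),\,[W,J]\big)\,,\qquad J\in\fr\,,
\end{equation}
and they are not constant maps. Rotations and reflections $R\in O(d)$ also act on generators, by
$$ (R\cdot s)(W)={\rm Ad}_R\,s(R^{-1}WR)\,. $$
This action preserves (\ref{bracket}), and its derivative along $J$ is $s\mapsto[s_J,s]$. We call an extension {\em isotropic} if it contains all the $s_J$ and is invariant under $O(d)$.

\subsection{A non-trivial extension and its finite transformations}

Consider the group $G=\M\rtimes C^\infty(\R,L)$ with the product
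\begin{equation}\label{law}
 (v,h)\,(v',h')=\big(v+h(0)v',\,hh'\big)\,.
\end{equation}
Let $\Lambda_W$ be the solution of (\ref{W}) with $\Lambda_W(0)=1$.

\begin{proposition}\label{Pgroup}
(a) $G$ acts simply transitively on the general class of frames by
\begin{equation}\label{action}
 \Lambda'=\Lambda h\,,\qquad z'(0)=z(0)+\Lambda(0)v\,,\qquad W'=h^{-1}Wh+h^{-1}\dot h\,.
\end{equation}
The subgroup that preserves the inertial frames is $P$.

(b) The generators of $G$ form a complete isotropic extension $\fg_0$. They are labelled by $v\in\M$ and $\psi\in C^\infty(\R,\fl)$, and
\begin{equation}\label{g0}
 \big[(v,\psi),(v',\psi')\big]=\big(\psi(0)v'-\psi'(0)v\,,\ [\psi,\psi']\big)\,.
\end{equation}

(c) Let $(\tau,\xi)\mapsto(\tau',\xi')$ be a local isometry from a connected open subset of $(U_W,g_W)$ into $(U_{W'},g_{W'})$ that preserves orientation and time orientation. There is exactly one $(v,h)\in G$ such that $W'$ is given by (\ref{action}) and
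\begin{equation}\label{finite}
 \int_0^\tau\Lambda_We_0\,\D t+\Lambda_W(\tau)\,\xi=v+\int_0^{\tau'}\Lambda_Wh\,e_0\,\D t+\Lambda_W(\tau')h(\tau')\,\xi'\,.
\end{equation}
\end{proposition}

To prove (a), note that a frame of the general class is freely specified by $(z(0),\Lambda)\in G$, and that (\ref{action}) is right multiplication in $G$. If $W=0$, then $W'=0$ exactly when $h$ is constant.

For (b), differentiating (\ref{action}) gives
$$ s_{(v,\psi)}(W)=\big((v,\psi(0)),\ \dot\psi+[W,\psi]\big)\,, $$
and inserting this in (\ref{bracket}) gives (\ref{g0}). By (\ref{Omega}) we have $\Omega=\psi$ at every $W$, whence completeness. The generator $s_{(0,J)}$ is (\ref{sJ}), and $R\cdot s_{(v,\psi)}=s_{(Rv,R\psi R^{-1})}$.

For (c), take the frames $(1,W)$ and $(1,W')$, with coordinate maps $\varphi$ and $\varphi'$. The maps $\varphi(\tau,\xi)$ and $\varphi'(\tau',\xi')$ are two local isometries of one connected domain into $\M$, so they differ by a unique $p\in P$. Thus $(p,W')$ is the only frame with matrix $W'$ that assigns the coordinates $(\tau',\xi')$ to the events $\varphi(\tau,\xi)$. By (a) it is obtained from $(1,W)$ by a unique $(v,h)$, and (\ref{finite}) expresses the equality of the events. \hfill$\Box$

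\medskip
The coordinate change (\ref{finite}) depends on $W$, but the composition law (\ref{law}) does not. For $b\in\cE$, write $\mathbf{K}_i(b)$ and $\mathbf{J}_{ij}(b)$ for the generators with $\psi=bK_i$ and $\psi=bJ_{ij}$, and write $\mathbf{P}_\mu$ for the translations. The generator $\mathbf{K}_i(b)$ gives an inertial frame the acceleration $\dot b\,e_i$, and
\begin{equation}\label{comm}
\begin{gathered}
 {}[\mathbf{K}_i(b),\mathbf{K}_j(b')]=\mathbf{J}_{ij}(bb')\,,\\
 [\mathbf{K}_i(b),\mathbf{P}_0]=b(0)\,\mathbf{P}_i\,,\qquad [\mathbf{K}_i(b),\mathbf{P}_j]=b(0)\,\delta_{ij}\mathbf{P}_0\,.
\end{gathered}
\end{equation}
So the commutator of two acceleration boosts is a time dependent Thomas-Wigner rotation.

\subsection{Classification}

Let $*$ be a continuous, commutative and associative bilinear product on $\cR$. It need not have a unit, and it may be zero. Adjoin a unit to form the algebra $B=\R1\oplus\cR$, and let $\chi:B\to\R$ be the coefficient of $1$. We define $\fg_*=\M\oplus(\fl\otimes B)$ with the brackets
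\begin{equation}\label{gstar}
 [x\otimes b,y\otimes b']=[x,y]\otimes bb'\,,\qquad [x\otimes b,v]=\chi(b)\,xv\,,\qquad [v,v']=0\,.
\end{equation}
It contains $\fp=\M\oplus(\fl\otimes1)$. Two such algebras, or two isotropic extensions, are {\em equivalent} if there is an isomorphism of topological Lie algebras between them that is the identity on $\fp$ and commutes with $O(d)$.

\begin{proposition}\label{Pclass}
A class admits an isotropic extension if and only if $\cA$ and $\cR$ are isomorphic Fr\'echet spaces. In that case:

(a) every isotropic extension is equivalent to some $\fg_*$;

(b) every $\fg_*$ is equivalent to an isotropic extension;

(c) $\fg_*$ and $\fg_{*'}$ are equivalent if and only if $(\cR,*)$ and $(\cR,*')$ are isomorphic topological algebras.
\end{proposition}

The proof rests on the following count of invariants. Let $\hat L$ be the group generated by $L$ and $O(d)$.

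\begin{lemma}\label{Linv}
For $O(d)$, and also for $\hat L$, consider invariant multilinear forms whose arguments are vectors and skewsymmetric matrices. They vanish if the number of vectors is odd. For two vectors, two matrices, two vectors and one matrix, or three matrices, they form a space of dimension one.
\end{lemma}

Indeed, a tensor that is invariant under either group is invariant under the full complex orthogonal group. By the first fundamental theorem of invariant theory \cite{Weyl}, it is a linear combination of products of the metric. No complete contraction exists for an odd number of indices. In the other four cases the only non-zero contractions are, up to sign, $\eta(v,v')$, ${\rm tr}(xy)$, $\eta(v,xv')$ and ${\rm tr}(xyw)$. The last one is not zero because $d\geq3$. \hfill$\Box$

\medskip
We now prove Proposition \ref{Pclass}. Let $\fg$ be an isotropic extension. Under $\fg\cong\fp\times\cC$, the group $O(d)$ acts by conjugation. The element $J\in\fr\subset\fp$ is $s_J$, so its adjoint action is the derivative of that conjugation.

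{\em Step 1: the quotient.} The space $Q=\fg/\fp\cong\cC$ is a $\fp$-module, and the action of $\fk$ on it is $O(d)$-equivariant. For $O(d)$, the elements of $\fk$ are vectors and those of $\fr$ are skewsymmetric matrices. By Lemma \ref{Linv} there are continuous linear maps $\alpha:\cA\to\cR$ and $\beta:\cR\to\cA$ such that
$$ K\cdot(K'\otimes a)=[K,K']\otimes\alpha a\,,\qquad K\cdot(J\otimes\rho)=[K,J]\otimes\beta\rho\,. $$
By the Jacobi identity in $\fl$, the commutator of the actions of $K$ and $K'$ sends
$$ K''\otimes a\ \mapsto\ [[K,K'],K'']\otimes\beta\alpha a\,,\qquad J\otimes\rho\ \mapsto\ [[K,K'],J]\otimes\alpha\beta\rho\,. $$
This must be the action of the rotation $[K,K']$. Since $[\fr,\fk]\neq0$ and $[\fr,\fr]\neq0$, we get $\beta\alpha=1$ and $\alpha\beta=1$. Hence $\cA\cong\cR$. Identifying these two spaces by $\beta$, we have
\begin{equation}\label{Q}
 Q\cong\fl\otimes\cR
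\end{equation}
as a module over both $\fl$ and $O(d)$.

{\em Step 2: the splitting.} By (\ref{Q}), every element of $\fg$ lies in a finite dimensional subspace that is invariant under $\fl$ and $O(d)$. Complete reducibility then gives $\fg=\M\oplus\fh$, where $\fh$ is a sum of adjoint $\fl$-modules. The eigenvalues of the Casimir operator of $\fl$ on $\M$ and on $\fh$ are in the ratio $d:2(d-1)$, so they differ. Hence $\fh$ is closed and $O(d)$-invariant.

The action of $\fl$ integrates to $L$ and, together with $O(d)$, gives an action of $\hat L$ by automorphisms. Finite dimensional $\hat L$-modules are completely reducible as well, and $\fh/\fl\cong Q$. By Lemma \ref{Linv}, the equivariant endomorphisms of $\fl$ are the real scalars. Therefore
$$ \fh=\fl\otimes B\,,\qquad B={\rm Hom}_{\hat L}(\fl,\fh)\,. $$
Here $B$ is a Fr\'echet space, and the identification is a homeomorphism by the open mapping theorem. Let $1\in B$ denote the inclusion $\fl\subset\fp\subset\fg$.

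{\em Step 3: the bracket.} The bracket is $\hat L$-equivariant. By Lemma \ref{Linv} it has the form (\ref{gstar}), for some continuous bilinear product on $B$ and some continuous linear form $\chi$. Skewsymmetry makes the product commutative. As $\fl\otimes1$ is the original $\fl$, the element $1$ is a unit and $\chi(1)=1$. The Jacobi identity for $K_1\otimes b$, $K_2\otimes b'$ and $K_1\otimes b''$ reads
$$ [[K_1,K_2],K_1]\otimes\big((bb')b''-b(b'b'')\big)=0\,, $$
so the product is associative. The Jacobi identity for $x\otimes b$, $y\otimes b'$ and $v$ gives $\chi(bb')=\chi(b)\chi(b')$.

Thus $I=\ker\chi$ is a closed ideal and $B=\R1\oplus I$. The projection onto $Q$ maps $\fl\otimes I$ continuously, bijectively and equivariantly onto $\fl\otimes\cR$. It therefore identifies $I$ with $\cR$ as Fr\'echet spaces, and (a) follows.

{\em Step 4: uniqueness and existence.} An equivalence commutes with $\hat L$, so on $\fl\otimes B$ it has the form $1\otimes\sigma$. By (\ref{gstar}), $\sigma$ is an algebra isomorphism that preserves $\chi$, and hence it restricts to an isomorphism of the ideals. The converse is immediate, which proves (c). Finally, when $\cA\cong\cR$, Appendix A realises every $\fg_*$ by generators that are quadratic in $W$. This proves (b) and the existence statement. \hfill$\Box$

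\medskip
It follows from (\ref{gstar}) that $[\fl,\fg_*]=\fg_*$ and that no non-zero element commutes with $\fl$. Hence {\em every isotropic extension is perfect and has no centre}. In particular, it is never the direct sum of $\fp$ and a non-zero Abelian algebra. Moreover $\fp$ is not an ideal unless $\cC=0$.

For the general class, the classification is by the products on $C^\infty(\R)$. The zero product gives $\fp\ltimes C^\infty(\R,\fl)$, in which the new generators commute with each other and with translations, but not with Lorentz transformations. The Volterra convolution $\int_0^\tau b(t)\,b'(\tau-t)\,\D t$ gives another example. The algebra $\fg_0$ corresponds to $B=\cE$ with the pointwise product and $\chi(b)=b(0)$.

For the stationary class $\cR$ is one-dimensional, so there are exactly two isotropic extensions up to equivalence. When $d=3$ both have dimension 16.

\subsection{Uniqueness}

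We now work in the general class. For a generator $s$, let $\Omega_s[W]$ be the solution of (\ref{Omega}). It is the infinitesimal Lorentz transformation that $s$ applies to the frame's basis at each instant. We call $\psi_s=\Omega_s[0]$ the {\em parameter} of $s$.

An extension is {\em local} if it is complete and the parameter at each instant can be read from what the generator does at that instant. Precisely, we require an integer $r$ and smooth functions $N_k$ with values in ${\rm End}(\fl)$ such that, for all $s\in\fg$ and all $W$,
\begin{equation}\label{local}
 \psi_s(\tau)=\sum_{k=0}^rN_k\big(\tau,W(\tau),\dots,W^{(r)}(\tau)\big)\,\frac{\D^k\Omega_s[W]}{\D\tau^k}(\tau)\,.
\end{equation}
The extension $\fg_0$ is local, with $r=0$ and $N_0=1$. So is its image $\fg_{\tau_0}$ under a shift of proper time, whose generators act by
\begin{equation}\label{gtau}
 \delta\Lambda=\Lambda\psi\,,\qquad \delta z(\tau_0)=\Lambda(\tau_0)\,v\,.
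\end{equation}

\begin{proposition}\label{Punique}
Let $\fg$ be a local isotropic extension. Then $\fg$ is isomorphic to $\fg_0$. Moreover, there are an instant $\tau_0$ and a smooth Poincar\'e equivariant redefinition of the frames, $(z,\Lambda)\mapsto(\tilde z,\tilde\Lambda)$, that carries the generators of $\fg$ onto those of $\fg_{\tau_0}$. It fixes the inertial frames, its differential is bijective everywhere, and
\begin{equation}\label{redef}
 \tilde\Lambda(\tau)=\Lambda(\tau)\,h\big(\tau,W(\tau),\dots,W^{(r)}(\tau)\big)
\end{equation}
for a smooth function $h$ with values in $L$.
\end{proposition}

Indeed, applying a commutator of generators to $\Lambda(\tau)$ gives
$$ \Omega_{[s,s']}=[\Omega_s,\Omega_{s'}]+D\Omega_{s'}\cdot A_s-D\Omega_s\cdot A_{s'}\,. $$
At $W=0$ we have $A_s=\dot\psi_s$. The operator in (\ref{local}) is then the identity, because $\psi_s$ ranges over all of $C^\infty(\R,\fl)$. Differentiating (\ref{local}) at $W=0$ therefore expresses $D\Omega_s\cdot A$ as a bidifferential operator of order at most $r$ in $\psi_s$ and $A$. Consequently $\psi_{[s,s']}$ is a bidifferential operator of order at most $r+1$ in $\psi_s$ and $\psi_{s'}$.

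Write $\fg=\M\oplus(\fl\otimes B)$ as in Proposition \ref{Pclass}. The map $s\mapsto\psi_s$ is surjective and $O(d)$-equivariant, and its kernel is $\M$. By Lemma \ref{Linv},
$$ \psi_{J\otimes b}=\lambda(b)\,J\,,\qquad \psi_{K\otimes b}=\mu(b)\,K\,, $$
where $\lambda,\mu:B\to\cE$ are linear bijections with $\lambda(1)=\mu(1)=1$.

The brackets of $K_1\otimes1$ with $K_2\otimes b$ and with $J_{12}\otimes b$ show that $\lambda\mu^{-1}$ and $\mu\lambda^{-1}$ are scalar differential operators. They are inverse to each other, and orders add on any interval where the leading coefficients have no zeros. Hence both have order zero. As they fix the function $1$, we get $\lambda=\mu$.

Identify $B$ with $\cE$ through $\lambda$. The bracket of $K_1\otimes b$ with $K_2\otimes b'$ shows that multiplication by $b$ in $B$ is a differential operator $m_b$ of order at most $r+1$. By associativity, every power $m_b^n=m_{b^n}$ obeys the same bound, so $m_b$ has order zero. Since $m_b1=b$, the product of $B$ is the pointwise one.

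Let $\tau_0$ be the value of $\chi$ on the function $\tau\mapsto\tau$. Every $b\in\cE$ can be written as $b(\tau_0)+(\tau-\tau_0)\,b_1$ with $b_1\in\cE$, and so $\chi(b)=b(\tau_0)$. This proves that $\fg\cong\fg_0$. The redefinition of the frames is constructed in Appendix B. \hfill$\Box$

\subsection{Obstructions}

Our definitions also make sense in de Sitter and anti-de Sitter spacetimes. There too the connected isometry group acts simply transitively on the oriented, time oriented orthonormal bases, and a frame is determined by its initial basis and by $W$. Formulae (\ref{bracket}) and (\ref{sJ}) are unchanged, except that $\fp$ is replaced by the isometry algebra $\M\oplus\fl$, in which $[\M,\M]=\fl$.

\begin{proposition}\label{Pnogo}
(a) In Minkowski spacetime, no class with $\cR=0$ and $\cA\neq0$ has an isotropic extension.

(b) In de Sitter and anti-de Sitter spacetimes, no class with $\cC\neq0$ has an isotropic extension.
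\end{proposition}

Part (a) is contained in Proposition \ref{Pclass}. For (b), Step 1 of its proof involves only $\fl$ and $O(d)$, so (\ref{Q}) still holds. The action $\M\times Q\to Q$ is $\hat L$-equivariant, and it vanishes by Lemma \ref{Linv}. Then $\fl=[\M,\M]$ also acts trivially on $Q=\fl\otimes\cR$, which forces $Q=0$. \hfill$\Box$

\medskip
Part (a) applies to the class of \cite{Llosa1}. It means that Thomas-Wigner rotation prevents the non-rotating frames from forming an isotropic theory on their own.

We finally return to Minkowski spacetime and consider the shift of proper time. On a class that is stable under $\D/\D\tau$, its generator is
$$ T(W)=\big((e_0,W(0)),\,\dot W\big)\,. $$

\begin{proposition}\label{Ptime}
If such a class contains the uniformly accelerated frames, then no extension, isotropic or not, contains $T$.
\end{proposition}

Indeed, suppose that $T\in\fg$. Let $s=((v,x),A)$ be the element of $\fg$ with $s(0)=((e_1,0),0)$. By (\ref{bracket}) the commutator $[T,s]$ vanishes at $W=0$, and hence it vanishes identically.

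Now take the constant matrix $W=\varepsilon K_1$. Since $\dot W=0$, the translation part of $[T,s](W)$ is $Wv(W)-x(W)e_0$. The vector $x(W)e_0$ is orthogonal to $e_0$, so the component along $e_0$ gives
$$ \varepsilon\,v^1(\varepsilon K_1)=0\,. $$
Letting $\varepsilon\to0$ we obtain $v^1(0)=0$, whereas $v^1(0)=1$. \hfill$\Box$

\medskip
This obstruction is the gravitational redshift. A displacement along the acceleration changes the rate of the origin clock, so it cannot commute with a shift of that clock's reading.

\section{Conclusion and outlook}

The trivial algebra of \cite{Llosa1,Llosa2} is one of many Lie algebras that can be formed with the solutions of the generalised Killing equation. If the rigid rotations of the axes are to be among the generators, and reflections are respected, the possibilities are exactly the algebras $\M\rtimes(\fl\otimes B)$ of Proposition \ref{Pclass}. None of them is trivial, and they exist only if rotating frames are admitted.

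Locality in time then selects the group (\ref{law}). It accounts for all the finite generalised isometries that preserve the orientations, and its acceleration boosts obey (\ref{comm}). Unlike the Newtonian group, it needs a base instant and does not contain the shift of proper time. By Proposition \ref{Ptime}, every extension lacks that shift.

Two questions remain open. We have not determined which products $*$ admit a {\em complete} realisation, beyond the zero product and that of $\fg_0$. Nor have we shown that the redefinition in Proposition \ref{Punique} is globally bijective.

\section*{Appendix A}

Here we realise $\fg_*$ by generators. An isomorphism $\cA\cong\cR$ identifies $\cC$ with $\fl\otimes\cR$ in an $O(d)$-equivariant way. We regard the elements of $\fl\otimes B$ as matrices with entries in $B$, and all products below are taken in this sense. For $W,\psi\in\fl\otimes\cR$ and $x\in\fl$, put
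$$ u_\pm=1\pm\tfrac12W\,,\qquad Y_\psi(W)=u_+\,\psi\,u_-\,,\qquad Z_x(W)=[W,x]\,. $$
The field $Y_\psi$ is right multiplication written in Cayley coordinates, but we shall not need any matrix to be invertible.

The entries of $Y_\psi$ lie in the ideal $\cR$. Since $B$ is commutative, taking the $\eta$-adjoint reverses products and exchanges $u_+$ with $u_-$. Thus $Y_\psi$ is $\eta$-skewsymmetric and lies in $\fl\otimes\cR$. We define
\begin{equation}\label{real}
 s_{(v,x,\psi)}(W)=\big((v,x),\ Z_x(W)+Y_\psi(W)\big)\,.
\end{equation}
This is smooth in all its arguments, and its value at $W=0$ is $((v,x),\psi)$.

To compute the brackets, note that
$$ DY_{\psi'}\cdot Y_\psi=\tfrac12\,u_+\big(\psi\,u_-\psi'-\psi'u_+\psi\big)\,u_-\,. $$
Subtracting the same expression with $\psi$ and $\psi'$ exchanged, and using $u_++u_-=2$, we find
$$ [Y_\psi,Y_{\psi'}]=Y_{[\psi,\psi']}\,. $$
The Jacobi identity gives $[Z_x,Z_y]=Z_{[x,y]}$. Next, for $k\in\hat L$ we have
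$$ Y_{k^{-1}\psi k}(k^{-1}Wk)=k^{-1}Y_\psi(W)\,k\,. $$
Differentiating this at $k=1$ along $x$ gives $[Z_x,Y_\psi]=Y_{[x,\psi]}$.

As the $\fp$-components in (\ref{real}) are constant, these relations are precisely (\ref{gstar}). The covariance under $k$ also shows that the family (\ref{real}) is invariant under $O(d)$, and $s_{(0,J,0)}$ is (\ref{sJ}). We have thus obtained an isotropic extension equivalent to $\fg_*$. For the zero product $Y_\psi=\psi$, and the extension is complete.

\section*{Appendix B}

Here we finish the proof of Proposition \ref{Punique}. We use Cartan's theorem \cite{Sharpe}: on a connected finite dimensional manifold, a Lie algebra valued one-form that satisfies the Maurer-Cartan equation and has trivial monodromy equals $\Phi^{-1}\D\Phi$, for a group valued map $\Phi$ that is unique up to a constant left factor.

\begin{lemma}\label{Lint}
Let $\fg$ be a complete extension and $H$ a finite dimensional Lie group. Let $\varpi:\fg\to{\rm Lie}(H)$ be a continuous homomorphism whose restriction to $\fp$ integrates to $\bar\varpi:P\to H$. Then there is a unique smooth map $\Phi:P\times\cC\to H$ with
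$$ \Phi(p,0)=\bar\varpi(p)\,,\qquad \Phi^{-1}\D\Phi(s)=\varpi(s)\quad\mbox{for all }s\in\fg\,. $$
It satisfies $\Phi(p,W)=\bar\varpi(p)\,\Phi(1,W)$.
\end{lemma}

Indeed, by completeness the condition $\vartheta(s)=\varpi(s)$ defines a smooth Poincar\'e invariant one-form $\vartheta$ on $P\times\cC$. As $\vartheta(s)$ is constant,
$$ \D\vartheta(s,s')=-\vartheta([s,s'])=-[\vartheta(s),\vartheta(s')]\,, $$
which is the Maurer-Cartan equation. On $P\times\{0\}$ the form equals $\bar\varpi^{-1}\D\bar\varpi$.

Define $\Phi$ by integrating $\Phi^{-1}\D\Phi=\vartheta$ along the rays $t\mapsto(p,tW)$, starting from $\bar\varpi(p)$. This map is smooth and equivariant. For any finite dimensional subspace $\cC_0\subset\cC$, the manifold $P\times\cC_0$ retracts by deformation onto $P\times\{0\}$, so the monodromy there is trivial. Cartan's theorem gives $\Phi^{-1}\D\Phi=\vartheta$ on $P\times\cC_0$, as well as uniqueness. Every tangent vector is tangent to one of these submanifolds. \hfill$\Box$

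\medskip
We already know that $\psi_{[s,s']}=[\psi_s,\psi_{s'}]$. For each $\tau$, apply the lemma with $H=L$ and $\varpi(s)=\psi_s(\tau)$, and call the resulting map $\tilde\Lambda(\tau)$. It is smooth jointly in $\tau$ and the frame, because the equation along the rays is. It equals $\Lambda$ on inertial frames, and under $s$ it varies by $\delta\tilde\Lambda=\tilde\Lambda\psi_s$.

Fix $\tau$, and consider a path of frames along which $\Lambda(\tau)$ and $W(\tau),\dots,W^{(r)}(\tau)$ are constant. Its tangent has $\Omega(\tau)=0$ and $A^{(k)}(\tau)=0$ for $k\leq r$. By (\ref{Omega}), $\Omega^{(k)}(\tau)=0$ for $k\leq r$, and by (\ref{local}) the form $\vartheta$ vanishes on the path. Hence $\tilde\Lambda(\tau)$ is constant along it.

Any two frames that share these data are joined by such a path, obtained by interpolating $z(\tau)$ and $W$ linearly. Together with equivariance, this gives (\ref{redef}). The function $h$ is smooth, as one sees by evaluating it on polynomial $W$.

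Now apply the lemma with $H=P$ and $\varpi(v+x\otimes b)=(v,b(\tau_0)x)$, which is the identity on $\fp$. By uniqueness the resulting map is $(y,\tilde\Lambda(\tau_0))$ for some $\M$-valued function $y$, and $\delta y=\tilde\Lambda(\tau_0)v$. Define the new worldline by
$$ \tilde z(\tau_0)=y+\tau_0\,\tilde\Lambda(\tau_0)e_0\,,\qquad \frac{\D\tilde z}{\D\tau}=\tilde\Lambda e_0\,. $$
The map $(z,\Lambda)\mapsto(\tilde z,\tilde\Lambda)$ is equivariant and fixes the inertial frames. It carries a generator $s$ with component $v$ in $\M$ to the generator (\ref{gtau}) labelled by
$$ \big(v+\tau_0\,\psi_s(\tau_0)e_0\,,\ \psi_s\big)\,. $$
This is a bijection from $\fg$ onto $\fg_{\tau_0}$. Both extensions are complete, so the differential of the map is bijective at every frame.

\section*{Appendix C}

In three space dimensions reflections can be dispensed with, at the price of complex coefficients. We identify $\fl$ with $\mathfrak{so}(3,\C)$, so that $\fk=i\fr$. Then $\cC=\fr\otimes\mathcal{Z}$, where $\mathcal{Z}=\cA\oplus\cR$.

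\begin{proposition}
Let $d=3$. The extensions that contain the generators (\ref{sJ}) are, as Lie algebras, exactly the algebras $\M\oplus(\fl\otimes_\C B)$ with brackets (\ref{gstar}). Here $B=\C1\oplus\mathcal{Z}$, and $\mathcal{Z}$ carries a continuous complex structure and a continuous commutative associative $\C$-bilinear product. The expression $\chi(b)\,xv$ is to be read as $(\chi(b)x)\,v$.
\end{proposition}

Indeed, the $SO(3)$-equivariant bilinear maps $\fr\times\fr\to\fr$ are the multiples of the bracket. Hence the boosts act on $Q=\fr\otimes\mathcal{Z}$ by
$$ (iJ)\cdot(J'\otimes\zeta)=[J,J']\otimes\iota\zeta $$
for a continuous linear operator $\iota$. The relation $[iJ,iJ']=-[J,J']$ forces $\iota^2=-1$, and so $Q=\fl\otimes_\C\mathcal{Z}$. Step 2 now gives $\fg=\M\oplus(\fl\otimes_\C B)$ with $B={\rm Hom}_\fl(\fl,\fh)$, because the $\fl$-endomorphisms of $\fl$ are the complex scalars.

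After complexification, $\fl$ is the module $(1,0)\oplus(0,1)$ and $\M$ is $(\frac12,\frac12)$. By the Clebsch-Gordan rule, the equivariant real bilinear maps $\fl\times\fl\to\fl$ and $\fl\times\M\to\M$ are $(x,y)\mapsto\gamma[x,y]$ and $(x,v)\mapsto(\gamma x)v$, with $\gamma\in\C$. There are none from $\fl\times\fl$ to $\M$, or from $\fl\times\M$ to $\fl$. The bracket therefore has the stated form. The product and $\chi$ are complex linear, because $x\otimes ib=ix\otimes b$, and Step 3 applies as before.

The converse is the computation of Appendix A, carried out with skewsymmetric $3\times3$ matrices over $B$. \hfill$\Box$

\medskip
These algebras are again perfect and centreless. They also show that Proposition \ref{Pnogo}(a) does need reflections. Splitting $b\in\cE$ into its even and odd parts $b_+$ and $b_-$, the formula $\iota b=\tau b_+-b_-/\tau$ defines a continuous complex structure on $\cE$. The non-rotating class therefore has extensions that contain the rotations of the axes, but all of them violate parity.

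\end{document}
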